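\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Qb}{\breve{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bB}{\mathbf{B}}
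\newcommand{\bE}{\mathbf{E}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\Bdr}{\mathbf{B}_{\mathrm{dR}}^+}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\title[Moduli of partially de Rham $(\varphi,\Gamma)$-modules]{Irreducibility and density of crystalline points for partially de Rham $(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/\QQ_p$ be finite and let $J$ be a proper subset of its embeddings. We show that the stack of rank $n$ $(\varphi,\Gamma)$-modules which are de Rham of weight zero at $J$ has exactly one irreducible component for each character of the roots of unity of $K$, and that its crystalline points are Zariski dense. This covers analytic Lubin--Tate modules of any rank. The main step is that every component of a partially de Rham deformation space of regular weight contains de Rham points.
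\end{abstract}

\maketitle

\section*{Introduction}

Let $K/\QQ_p$ be of degree $d$, let $E$ be a sufficiently large coefficient field and put $\Sigma_K=\Hom(K,E)$. Fix $J\subsetneq\Sigma_K$, with complement $J'$ of cardinality $d'$. We call a $(\varphi,\Gamma)$-module over the Robba ring of $K$, or equivalently a $B$-pair, \emph{$J$-analytic} if its Sen operator vanishes at every $\sigma\in J$. For $d'=1$ these objects are the $K$-analytic Lubin--Tate $(\varphi,\Gamma)$-modules \cite{Ber16,Poy}.

Steingart \cite{Ste25} extended Ding's partial Selmer groups \cite{Din17} to a cohomology theory for such modules, with Tate duality and an Euler--Poincaré formula. Schneider and Steingart \cite{SS26} went on to prove perfectness of analytic Iwasawa cohomology. On the cohomological side the Lubin--Tate theory therefore behaves like the cyclotomic one.

The cyclotomic theory has a second basic tool: crystalline points are Zariski dense, so that a closed condition can be checked on them. In this article we supply this tool in the $J$-analytic setting. The partial Selmer groups describe the infinitesimal structure of the moduli space, but density is a global question. Already for characters, $J$-analyticity is given by transcendental equations $\sum a_i\log(1+T_i)=0$ in an open polydisc. The connectedness of their zero set is part of the $p$-adic Fourier theory of Schneider and Teitelbaum \cite{ST01}. In higher rank there is no group structure, and a priori there could be components without any de Rham or reducible point.

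By \cite{Mik26} the $(\varphi,\Gamma)$-modules of rank $n$ form a rigid analytic Artin stack $\fX_n$. Let $\fX_n^J$ be its closed substack of $J$-analytic modules and $\mu(K)$ the group of roots of unity of $K$.

\begin{introtheorem}\label{thm:one}
Let $p$, $K$, $n$ and $J\subsetneq\Sigma_K$ be arbitrary.
\begin{enumerate}[(i)]
\item The map $D\mapsto\det(D)|_{\mu(K)}$ induces a bijection from the set of connected components of $\fX^J_n$ to $\Hom(\mu(K),E^\times)$.
\item Every connected component is irreducible: it has a Zariski open and dense substack which is smooth and geometrically connected.
\item The crystalline points are Zariski dense in $\fX^J_n$. In particular, so are the trianguline points.
\end{enumerate}
\end{introtheorem}

We deduce this from a result on Galois representations. Let $X$ be the rigid generic fibre of the framed deformation ring of an arbitrary $\bar\rho\colon G_K\to\GL_n(\FF)$, with $\FF$ finite of characteristic $p$. For each $\sigma\in\Sigma_K$ choose a set $\mu_\sigma$ of $n$ distinct integers. Let $X^J_\mu\subset X_E$ be the locus of representations which are $\sigma$-de Rham of weights $\mu_\sigma$ for all $\sigma\in J$.

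\begin{introtheorem}\label{thm:two}
Let $\omega\colon X^J_\mu\to\mathbb{A}^{nd'}$ be given by the Sen polynomials at $J'$.
\begin{enumerate}[(i)]
\item On each irreducible component of $X^J_\mu$, the map $\omega$ is surjective on $\overline{\QQ}_p$-points.
\item Let $n\geq2$. Every irreducible component of the fibre of $\omega$ over the weights $(\mu_\sigma)_{\sigma\in J'}$ contains de Rham points of infinitely many inertial types.
\end{enumerate}
\end{introtheorem}

For $J=\emptyset$, density of crystalline points in deformation spaces is due to Colmez, Kisin, Chenevier, Nakamura and Böckle--Iyengar--Pa\v{s}k\=unas \cite{Col08,Kis10,Che13,Nak14,BIP23b}. Density in fixed regular weight was obtained by patching in \cite{EP20}. The global functions on $\fX_n$, and hence its connected components, are determined in \cite{LSW26,Mik26}. The results on deformation spaces use that $X$ is the generic fibre of a Noetherian formal scheme, and no such model is available for $X^J_\mu$. For $J\neq\emptyset$ and $n\geq2$, the density statements known to us concern families which are trianguline to begin with (cf.\ \cite{Din17,MSVW}). Note that Theorem \ref{thm:one}(iii) is a statement about the stack. We do not claim that the crystalline points of one given deformation space are dense in its $J$-analytic locus.

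The proof is local. We lift a point $x\in X$ along $\theta\colon\Ainf\to\cO_{\mathbb{C}_p}$ and evaluate the power sums of the Sen weights at the lift. This gives elements $h_1,\dots,h_n\in K\otimes\bB^+_{\max}$ which behave like a Hitchin map. Up to terms of lower order they satisfy $\varphi(h_k)=p^kh_k$, and $h_k$ vanishes to order $k$ at $\sigma$ if $x$ is $\sigma$-de Rham. Moreover, they can stay bounded only near the reduced Emerton--Gee stack.

If $h_k$ vanishes to order $k$ at all embeddings, it is close to $Kt^k$. This set is totally disconnected, so $h_k$ stays bounded along a connected family of such points. On a slice transverse to the reduced Emerton--Gee stack, the solutions of our equations therefore cannot escape to the boundary when the equations are deformed. This is how we produce de Rham points.

\section{Preliminaries}

We write $a\lesssim b$ or $a=O(b)$ if $|a|\leq cb$. The constant $c$ depends only on the base field, the rank and the parameters fixed in the statement at hand. A congruence modulo $p^\delta$ means that the difference has norm at most $p^{-\delta}$. The cyclotomic character $\chi$ has weight $1$, and all cocycles are continuous.

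\subsection{Tate--Sen theory}\label{sec:sen}

Put $C=\mathbb{C}_p$, $W=W(\overline{\FF}_p)$ and $\Qb=W[1/p]$. Let $L\subset C$ be a finite extension of $\Qb(\mu_{2p})$ with uniformiser $\pi$. Put $L_m=L(\mu_{p^m})$, $G=G_L$, $H=G_{L_\infty}$ and $\Gamma=G/H\cong\ZZ_p$. For $m\gg0$ let $\gamma_m$ be the generator of $\Gal(L_\infty/L_m)$ with $\log\chi(\gamma_m)=p^m$. We use the following results of Tate and Ax \cite{Tat67,Ax70} and, for the last item, of Le Borgne \cite{LB10}.

\begin{enumerate}[label=(T\arabic*)]
\item For $x\in C$ and a closed subgroup $H'$ of $G_{\QQ_p}$ we have $\dist(x,C^{H'})\lesssim\sup_{h\in H'}|hx-x|$. The normalised traces $R_m\colon\widehat{L}_\infty\to L_m$ satisfy $|R_mx|\lesssim|x|$ and $|x-R_mx|\lesssim|(\gamma_m-1)x|$, uniformly in $m\gg0$.
\item If $N$ is a semilinear $\cO_C$-representation of $H$ which is discrete, or $p$-adically complete and torsion free, then $\mathfrak{m}_{L_\infty}$ kills $H^i(H,N)$ for $i>0$.
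\item We have $H^*(G,C(i))=0$ for $i\neq0$ and $H^1(G,C)=L\cdot\log\chi$. The resulting map $Z^1(G,C)\to L$ is bounded.
\item For every $\delta>0$ there is a finite extension $L'/L$ such that $\dist(x,L')\leq p^\delta\sup_{g\in G}|gx-x|$ for all $x\in C$.
\end{enumerate}

By means of almost orthogonal bases these statements extend to $\cA\hot_LC$ for any Banach space $\cA$ over $L$, with constants independent of $\cA$.

Let $\cA$ be a Banach $L$-algebra. A cocycle $U\colon G\to\GL_n(\cA\hot_LC)$ defines a semilinear representation $V$. By Sen's theory \cite{Sen93,BC08} there is an endomorphism $\Theta$ of $V$, commuting with $G$, such that an open subgroup acts on a suitable basis by $\exp(\log\chi(g)\Theta)$. The elements $s_k(U)=\tr\Theta^k$ lie in $\cA$, and their formation commutes with base change. We put
\[M(U)=\max(1,|s_1|,|s_2|^{1/2},\dots,|s_n|^{1/n}).\]
The spectral radius of $\Theta$ is $O(M(U))$. If $p^{-m}M(U)$ is small enough, we may apply Galois descent to the action $g\mapsto\exp(-\log\chi(g)\Theta)g$ of $G_{L_m}$. This gives a finite projective $\cA\otimes_LL_m$-module $D_m\subset V$ with $D_m\hot_{L_m}C=V$, on which $G_{L_m}$ acts by $\exp(\log\chi(g)\Theta)$.

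Now let $\cA$ be affinoid. Consider a free semilinear representation over $\cA\hot_L\Bdr/t^a$ with Sen polynomial $\prod(T-\mu_i)$, where the $\mu_i$ are distinct integers and $a>\max|\mu_i-\mu_j|$. By (T3) and dévissage, it has locally on $\operatorname{Sp}\cA$ a basis with
\[g(e_j)=\chi(g)^{\mu_j}\exp(\log\chi(g)N)e_j,\qquad Ne_j=\sum_{\mu_i<\mu_j}N_{ij}t^{\mu_j-\mu_i}e_i,\quad N_{ij}\in\cA.\]
Here $N$ is Fontaine's operator \cite{Fon04}. The \textbf{de Rham locus} $N=0$ is the largest closed subspace over which the representation is locally isomorphic to $\bigoplus\chi^{\mu_i}$. It commutes with base change and is locally defined by $n(n-1)/2$ equations. The same holds over $K$ in place of $L$.

The space $X$ has pure dimension $(d+1)n^2$ \cite{BIP23a}, and $X^J_\mu$ is locally defined in it by $|J|n(n+1)/2$ equations. So every irreducible component of $X^J_\mu$ has dimension at least
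\begin{equation}\label{eq:dim}
d_0+d'n(n+1)/2,\qquad\text{where } d_0=n^2+dn(n-1)/2.
\end{equation}

\subsection{$J$-analytic $(\varphi,\Gamma)$-modules}\label{sec:modules}

By a module we mean a cyclotomic $(\varphi,\Gamma_K)$-module over the Robba ring $\cR$ with coefficients in $E$, and we enlarge $E$ freely. For families and their cohomology we use \cite{KPX}. Up to a unit, $t=\prod_\sigma t_\sigma$. We put $t_J=\prod_{\sigma\in J}t_\sigma$.

The stack $\fX_n$ has pure dimension $dn^2$ \cite{Mik26}. Since $\Gamma_K$ commutes with $\Theta_\sigma$, the condition $\Theta_\sigma=0$ is locally given by $n^2$ equations. Hence all components of $\fX_n^J$ have dimension at least $d'n^2$.

A module is $J$-analytic if and only if it is de Rham of weight $0$ at $J$. We abbreviate the groups $H^i_{g,J}$ of \cite{Ste25} to $H^i_J$ and their dimensions to $h^i$. Thus $H^1_J$ classifies $J$-analytic extensions, and $H^2_J(D)=H^2(t_JD)$. By \cite[Theorem 1]{Ste25} they form a delta functor with
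\begin{equation}\label{eq:euler}
h^1(D)-h^0(D)-h^2(D)=d'\rk D.
\end{equation}

\begin{defn}
A $J$-analytic module $D$ is \textbf{unobstructed} if $H^2_J(\End D)=0$. It is \textbf{nilpotent} if all its Sen weights are zero. A module is \textbf{irreducible} if it has no proper non-zero saturated submodule over any finite extension of $E$.
\end{defn}

\begin{lem}\label{lem:unobs}
The unobstructed modules form a smooth Zariski open substack $\mathfrak{U}\subset\fX_n^J$. It contains all irreducible and all nilpotent $J$-analytic modules.
\end{lem}

\begin{proof}
Openness holds because $H^2$ is coherent and commutes with base change. If $D$ is unobstructed, then $H^2(\End D)=0$ and the map $H^1(\End D)\to\bigoplus_{\sigma\in J}H^1(\End D/t_\sigma)$ is surjective. The first fact lets us lift a $J$-analytic deformation along a small extension. The second lets us correct the Sen operators of the lift at $J$ to zero. This proves smoothness.

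The dual of $H^2_J(\End D)$ is $\Hom(D,t_J^{-1}D(1))$. Suppose that $f\neq0$ lies in it, and let $\sigma\in J'$. The sum of the $\sigma$-weights of $\operatorname{im}f$ exceeds that of its saturation by a non-negative integer. If $D$ is irreducible or nilpotent, this difference equals $-\rk(\operatorname{im}f)$, which is a contradiction.
\end{proof}

We will use two operations. First, suppose that the $\sigma$-weights of $D$ are integers. The modifications of $D$ at $\sigma$ then correspond to the filtrations of $D_{\mathrm{pdR},\sigma}$ which are stable under Fontaine's operator \cite[\S3.2]{BHS19}. So $D$ has a modification with any given integral $\sigma$-weights, and exactly one with weights zero. Modifications preserve irreducibility and the property of being $\sigma$-de Rham. By the slope filtration theorem \cite{Ked08}, an irreducible module is an unramified twist of a Galois representation.

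Secondly, the weight zero modification can be formed in any family whose $\sigma$-Sen polynomial is constant with integral roots. One repeatedly replaces $D$ by the kernel of the projection onto the generalised eigenspace of $D/t_\sigma$ for the smallest weight, and finally multiplies by a power of $t_\sigma$. If the base is reduced and all fibres are $\sigma$-de Rham, the result has $\Theta_\sigma=0$.

\section{Sen polynomials over Gauss fields}

\subsection{The size of the Sen operator}

\begin{defn}
A \textbf{Gauss field} is a complete valued extension $\cE$ of $L$ such that the tensor product norm on $\cC=\cE\hot_LC$ is multiplicative.
\end{defn}

In this case $\cC$ is a valued field. The field $L$ is a Gauss field. If $\cE$ is one, then so is the completion of $\cE(z)$ for the Gauss norm of any radius. The constants in this section do not depend on $\cE$.

The next lemma is in the spirit of Rousseau's theorem that the Galois fixed points in a building stay close to the rational building.

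\begin{lem}\label{lem:size}
Let $U\colon G\to\GL_n(\cO_\cC)$ be a cocycle and $\|\cdot\|$ the standard norm on $V=\cC^n$. Then $\|\Theta\|\lesssim M(U)$. Moreover, for some $m$ with $p^m\lesssim M(U)$, the space $D_m$ has a basis whose sup norm $|\cdot|$ on $V$ satisfies $\|\cdot\|\leq|\cdot|\lesssim\|\cdot\|$.
\end{lem}

\begin{proof}
Fix a small $\lambda>0$, to be specified. Choose $m$ with $p^m\lesssim_\lambda M(U)$ such that $D_m$ is defined and the linear operator $u=\gamma_m-1$ on $D_m$ has spectral radius at most $\lambda$. Since $\gamma_m$ is an isometry, $\|u\|\leq1$. The norm
\[\|v\|_1=\max_{0\leq j<n}\lambda^{-j}\|u^jv\|\]
on $D_m$ therefore lies between $\|\cdot\|$ and $\lambda^{1-n}\|\cdot\|$. By Cayley--Hamilton, $\|u\|_1\leq\lambda$.

Choose a basis of $D_m$ which is orthogonal for $\|\cdot\|_1$ up to a factor $2$, with norms in $[1/p,1]$. Let $|\cdot|$ be its sup norm on $V$. Then $|u|\leq2p\lambda$ and $\|\cdot\|\leq|\cdot|$, and
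\begin{equation}\label{eq:rational}
\|v\|\geq\lambda^{n-1}|v|/2p\qquad(v\in D_m).
\end{equation}
As $p^m\Theta=\log(1+u)$, it remains to prove $|\cdot|\lesssim\|\cdot\|$ on all of $V$.

By the theory of elementary divisors there is an $|\cdot|$-orthonormal basis $w_i$ of $V$ such that $\|\sum a_iw_i\|$ equals $\max|a_i|\alpha_i$ up to a factor $2$, where $\alpha_1\leq\dots\leq\alpha_n\leq2$. By \eqref{eq:rational}, $\alpha_n$ is bounded below. So it suffices to exclude $\alpha_r\leq\eta\alpha_{r+1}$ for a sufficiently small constant $\eta$.

Assume that this inequality holds, and put $V_1=\langle w_1,\dots,w_r\rangle$. For $v\in V_1$ and $g\in G$ we have $\|gv\|=\|v\|\lesssim\alpha_r|v|$. Hence $\|v\|\lesssim\eta|v|$, and the $|\cdot|$-distance from $gv$ to $V_1$ is $O(\eta|v|)$. After reordering the basis of $D_m$, the space $V_1$ is spanned by the columns of a block matrix $\binom{1}{A}$ with $|A|\leq1$.

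Taking $g\in H$ gives $gA-A=O(\eta)$. By (T1) we may change $A$ by $O(\eta)$ so that it is fixed by $H$. Taking $g=\gamma_m$ and writing $u$ in blocks gives
\[\gamma_mA-A+u_{21}+u_{22}\gamma_m(A)-Au_{11}-Au_{12}\gamma_m(A)=O(\eta).\]
Put $A_0=R_mA$ and apply $1-R_m$. The terms involving $u$ differ by $O(\lambda|A-A_0|)$ from a matrix over $\cE\otimes L_m$. So (T1) yields
\[|A-A_0|\lesssim\eta+\lambda|A-A_0|,\]
with a constant independent of $\lambda$ and $\eta$. For $\lambda$ small enough we get $|A-A_0|\lesssim\eta$. A column $v\in D_m$ of $\binom{1}{A_0}$ then has $|v|\geq1$ and $\|v\|\lesssim\eta$. For small $\eta$ this contradicts \eqref{eq:rational}.
\end{proof}

\subsection{Congruences}

We write $U\approx U'$ if $s_k(U)-s_k(U')=O(M(U)^{k-1})$ for $1\leq k\leq n$. This implies $M(U)\lesssim M(U')\lesssim M(U)$. Up to a change of constants the relation is therefore symmetric and transitive.

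\begin{lem}\label{lem:correct}
Let $A$ be $\cC$ or $\cC\langle z/r\rangle$, with unit ball $A^+$, and let $I\subset A$ be a closed $G$-stable ideal. Let $U\colon G\to\GL_n(A^+)$ be a continuous map whose defect $U_g\,g(U_h)U_{gh}^{-1}-1$ has entries in $I$ of norm at most $\varepsilon<1$. Then there is a cocycle $U'\equiv U\bmod I$ with $|U'-U|\leq\varepsilon^{1/2}$.
\end{lem}

\begin{proof}
Put $I_a=\{f\in I:|f|\leq a\}$. A defect of norm at most $a$ is a $2$-cocycle in the discrete module $\Mat_n(I_a/I_{a^2})$. Let $0\neq\alpha\in\mathfrak{m}_{L_\infty}$. As a map of $H$-modules, the natural map to $\Mat_n(I_{a/|\alpha|}/I_{a^2/|\alpha|})$ is isomorphic to multiplication by $\alpha$. By (T2), the Hochschild--Serre spectral sequence and $\operatorname{cd}\Gamma=1$, a composite of two such maps kills $H^2(G,-)$.

Taking $|\alpha|$ close to $1$, we can thus change $U$ by elements of $I_{a^{3/4}}$ so that the defect has norm at most $a^{3/2}$. We iterate this and pass to the limit.
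\end{proof}

\begin{prop}\label{prop:cong}
Fix $\varepsilon<1$. If two cocycles $U,U'\colon G\to\GL_n(\cO_\cC)$ satisfy $|U-U'|\leq\varepsilon$, then $U\approx U'$.
\end{prop}

\begin{proof}
Put $r_1=\varepsilon^{-1/3}$ and $r_2=r_1^{1/2}$. The defect of $U+z(U'-U)$ is divisible by $z^2-z$ and has norm at most $\varepsilon$ on $|z|\leq r_1$. Lemma \ref{lem:correct} gives an integral cocycle $U(z)$ over $\cC\langle z/r_1\rangle$ with $U(0)=U$ and $U(1)=U'$. Write $s_k(z)=\sum_ia_{k,i}z^i$. Let $M(r)$ be the invariant of $U(z)$ over the Gauss field of radius $r$.

The map $c(g)=(\partial_zU_g)U_g^{-1}$ is a cocycle in $\End V$ of norm at most $1/r$. A change of basis changes it by a coboundary. Computing in a Sen basis, we see that the class of $k\tr(\Theta^{k-1}c)$ is $\partial_zs_k\cdot\log\chi$. So (T3) and Lemma \ref{lem:size} give
\begin{equation}\label{eq:deriv}
|i\,a_{k,i}|\,r^i\lesssim M(r)^{k-1}\qquad(r\leq r_1).
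\end{equation}

Suppose that $M(r_2)>M(U)$. For $r\in[r_2,r_1]$, every term with $|a_{k,i}|r^i=M(r)^k$ then has $i\geq1$. By \eqref{eq:deriv} it has $i\geq|i|^{-1}\gtrsim M(r)$. Hence $d\log M/d\log r\gtrsim M$ on $[r_2,r_1]$. Integrating gives $M(r_2)^{-1}\gtrsim\log(r_1/r_2)$.

In all cases, therefore, $M(r_2)\lesssim M(U)$. Now \eqref{eq:deriv} gives $|a_{k,i}|\lesssim i\,r_2^{-i}M(U)^{k-1}$ for $i\geq1$. Since $r_2>1$, the claim follows by putting $z=1$.
\end{proof}

By Lemma \ref{lem:correct}, every cocycle $\bar U\colon G\to\GL_n(\cO_\cC/\pi)$ is congruent modulo $\pi^{1/2}$ to a cocycle over $\cO_\cC$. By Proposition \ref{prop:cong}, the latter is determined up to $\approx$ by the isomorphism class of $\bar U$. We use this to extend $\approx$ to cocycles modulo $\pi$.

\begin{cor}\label{cor:step}
Let $\Delta$ be an integral diagonal matrix with $|\Delta^{-1}|\leq|\pi|^{-1/4}$. If two cocycles modulo $\pi$ satisfy $\bar U_g\,g(\Delta)=\Delta\bar U'_g$, then $\bar U\approx\bar U'$.
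\end{cor}

\begin{proof}
Let $U$ be a cocycle congruent to $\bar U$ modulo $\pi^{1/2}$. Then $\Delta^{-1}U_g\,g(\Delta)$ has the same Sen polynomial and is congruent to $\bar U'$ modulo $\pi^{1/4}$.
\end{proof}

\section{Thickened Sen polynomials}

\subsection{Definition and Frobenius}\label{sec:thick}

Let $R$ be the framed deformation ring of $\bar\rho$ over $W(\FF)$, with universal representation $\rho$. Choose a local surjection $R_0=W(\FF)[[x_1,\dots,x_\nu]]\to R$. It embeds $X$ in an open polydisc, and we put $|x|=\max|x_i|$.

From now on $L=K\Qb(\mu_{2p})$. The group $G$ is normal in $G_K$ and has $p$-cohomological dimension one. So $\rho|_G$ lifts to a representation $\rho_0\colon G\to\GL_n(R_0)$. Its Sen power sums $\tilde s_k$ are analytic functions on the polydisc, tensored over $\QQ_p$ with $L$. Applying a fixed continuous $K$-linear projection $L\to K$, we get functions $s_k$ with coefficients in $K$. On $X$ their components $s_{k,\sigma}$ are the power sums of the $\sigma$-weights.

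Let $\bB=\bB^+_{\max}$ be the completion of $\Ainf[1/p]$ for the Gauss norm $|\sum[c_i]p^i|=\max|c_i|p^{-i}$. We give $\Bdr/t^k$ the quotient norm. For $\tau\in\operatorname{Aut}(W)$ put
\[\cE_\tau=\widehat{\operatorname{Frac}\bB}\otimes_{\tau,\Qb}L.\]
This is a Gauss field, because Gauss norms on ramified Witt vectors are multiplicative \cite[\S1.4]{FF18}. The norm of $\bB\hot_{\QQ_p}L$ is equivalent to the supremum of the norms of the $\cE_\tau$. Here $\bB$ is a ring of coefficients, and $G$ acts trivially on it.

In Sections 3 and 4, a \textbf{point} has values in a finite extension $F\subset C$ of $\Qb$, which we enlarge at will. A \textbf{lift} of a point $x\in X$ is a tuple $\tilde x\in\Ainf^\nu$ with $\theta(\tilde x)=x$. We choose a lift and put
\[h_k=s_k(\tilde x)\in\bB\otimes_{\QQ_p}K,\qquad M(x)=\max(1,|h_1|,\dots,|h_n|^{1/n}).\]
An embedding $\sigma\colon K\to\overline{\QQ}_p\subset\Bdr$ sends $h_k$ to an element $h_{k,\sigma}\in\Bdr$. No constant below depends on $x$ or $F$.

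\begin{lem}\label{lem:frob}
For every lift $\tilde x'$ of $x$ and every $k\leq n$ we have
\[\tilde s_k(\tilde x')-h_k=O(M(x)^{k-1}),\qquad\varphi(h_k)-p^kh_k=O(M(x)^{k-1}).\]
\end{lem}

\begin{proof}
Define $\tilde M$ like $M(x)$, using $\tilde s_k(\tilde x)$. Elements of $\ker\theta\subset\Ainf$ have norm at most $1/p$. So Proposition \ref{prop:cong} over each $\cE_\tau$ gives $\tilde s_k(\tilde x')-\tilde s_k(\tilde x)=O(\tilde M^{k-1})$.

Let $T=\rho_0(\tilde x)$. Its conjugate by $g\in G_K$ is isomorphic to $T$ modulo $\ker\theta$, because $\rho_x$ is a representation of $G_K$. The same proposition gives $(1\otimes g-1)\tilde s_k(\tilde x)=O(\tilde M^{k-1})$. By (T1) we get $\tilde s_k(\tilde x)-h_k=O(\tilde M^{k-1})$. In particular $\tilde M$ and $M(x)$ agree up to constants, and the first assertion follows.

Write the $p$-th Adams operation as $S^+-S^-$, where $S^\pm$ are sums of tensor products of exterior powers. Then
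\[s_k(S^+T)-s_k(S^-T)=p^ks_k(T).\]
Let $\mathrm{St}$ be the standard representation of $\GL_n$ over $\FF_p$. The representations $S^+\mathrm{St}$ and $\mathrm{St}^{(p)}\oplus S^-\mathrm{St}$ have the same character, hence the same composition factors. Consequently $S^+T$ and $\varphi^*T\oplus S^-T$ are block triangular modulo $p$, with the same diagonal blocks up to order.

Conjugate each of them by a diagonal matrix of Teichmüller elements of small valuation. They become congruent to these block diagonal representations modulo $p^\delta$, where $\delta>0$ depends only on $p$ and $n$. Proposition \ref{prop:cong} now gives $\varphi\tilde s_k(\tilde x)-p^k\tilde s_k(\tilde x)=O(\tilde M^{k-1})$. Projecting to $K$ finishes the proof.
\end{proof}

The following lifts will be convenient. Let $\beta$ be a uniformiser of $F$ and $r_F=|\beta|$. Choose $x_i(y)\in yW[[y]]$ with $x_i(\beta)=x_i$, and put $\rho_y=\rho_0(x(y))$. We view $\rho_y$ over
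\[\cA_\tau=\Qb\langle y/r_F\rangle\otimes_{\tau,\Qb}L\cong L\langle y/r_F\rangle.\]
The substitution $y\mapsto[\beta^\flat]$ embeds $\cA_\tau$ isometrically in $\bB\otimes_{\tau,\Qb}L$ and turns $x(y)$ into a lift of $x$.

\subsection{De Rham points}

Extend $\sigma$ to a continuous embedding $L\to F$, with restriction $\tau$ to $W$, and use it to view $F$ as an $L$-algebra. Put
\[S=\cO_F\otimes_{\tau,W}\Ainf,\qquad\xi=\pi-[\pi^\flat].\]
Then $S$ is a ring of ramified Witt vectors of $\cO_C^\flat$. We have $S/\xi=\cO_F\otimes_{\cO_L}\cO_C$ and $S[1/p]/\xi^a=F\otimes_L\Bdr/t^a$.

The next result applies to $\sigma$-de Rham points, with $U=\rho_x$. It also applies to points at bounded distance from being $\sigma$-de Rham.

\begin{prop}\label{prop:vanish}
Fix integers $\mu_1,\dots,\mu_n$, $a>\max|\mu_i-\mu_j|$ and $b\geq0$. Suppose that there is a cocycle $U\colon G\to\GL_n(S[1/p]/\xi^a)$ which is cohomologous to $\operatorname{diag}(\chi^{\mu_i})$ and satisfies
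\[U_g-\rho_x(g)\in p^{-b}t\Mat_n(S/\xi^a)\qquad(g\in G).\]
Then $|h_{k,\sigma}\bmod t^k|\lesssim M(x)^{k-1}$ for all $k\leq n$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to an integral cocycle.} Replacing $L$ by $L_m$ (with $F$ large enough) does not change $S$, and replaces $\xi$ by a divisor. We have $t=p^m\log([\epsilon^{1/p^m}]\zeta_{p^m}^{-1})$, and the argument of the logarithm is $1$ modulo the new $\xi$. So for $m$ large in terms of $a$ and $b$, the cocycle $U$ has values in $\GL_n(S/\xi^a)$ and equals $\rho_x$ modulo $\xi$. We make this replacement for the rest of the proof.

\emph{Step 2: a modification.} Lift the $U_g$ to $\GL_n(S)$. We get semilinear automorphisms of $\fM=S^n$ which form an action modulo $\xi^a$. Let $e_i$ be a basis of $(\fM/\xi^a)[1/p]$ on which $G$ acts by $\chi^{\mu_i}$, and put $\mu_0=\max\mu_i$. Let $\fM'\subset\fM$ be the preimage of the span of the $t^{\mu_0-\mu_i}e_i$. It is stable and contains $\xi^{a-1}\fM$. So $G$ acts on $\fM'/\xi\fM'$, and after inverting $p$ the Sen operator of this action is the scalar $\mu_0$.

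The module $\fM'$ consists of the sections of a vector bundle on the punctured spectrum of $\Ainf$, namely a modification of $\fM$ along $\ker\theta$. By Kedlaya's theorem \cite[Lemma 4.6]{BMS18} it is finite free over $\Ainf$. Thus $\fM'/\beta\subset\fM/\beta$ is finitely generated and torsion free over $\cO_C^\flat$. Hence it is free, and $\fM'$ is free over $S$.

\emph{Step 3: two valued fields.} Let $\cH$ be the completed fraction field of $S$ for the norm $|\sum[c_i]\beta^i|=\max|c_i|r_F^i$. Let $\cC$ be the completed fraction field of $\cA_\tau\hot_LC=C\langle y/r_F\rangle$. Let $f\in\cO_L[y]$ be the Eisenstein polynomial of $\beta$, and $\beta_0\in C$ a root of $f$. Then $S/\xi=\cO_C[y]/f$ and $|\xi|=|f|=|\pi|$.

Put $z=\beta/[\beta_0^\flat]\in\cH$. A finite sum $\sum[c_i]z^i$ has norm $\max|c_i|$, and such sums are dense in $S[1/p,1/[p^\flat]]$. Since Teichmüller lifts are additive modulo $p$, the rule
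\[\sum[c_i]z^i\longmapsto\sum c_i^\sharp\,(y/\beta_0)^i\]
extends to a ring isomorphism $\cO_\cH/\pi\cong\cO_\cC/\pi$. It is $G$-equivariant and compatible with the maps from $S/\xi=\cO_C[y]/f$.

\emph{Step 4: comparison of the lattices.} Choose a basis $v_i$ of $\fM\otimes\cO_\cH$ and elements $c_i\in\cO_C^\flat$ such that the $[c_i]v_i$ form a basis of $\fM'\otimes\cO_\cH$. We have $|c_i|\geq|\pi|^{a-1}$. For rational $q\in[0,1]$, consider the lattice spanned by the $[c_i^q]v_i$. It is stable, because stability is a convex condition on $q$. The operators form an action on it modulo $\pi$.

By Step 3 we obtain cocycles with values in $\GL_n(\cO_\cC/\pi)$. Going from $q=0$ to $q=1$ in $4a$ steps, Corollary \ref{cor:step} shows that the two extreme cocycles are related by $\approx$. The first of them is $\rho_y\bmod\pi$, since $\rho_y\equiv\rho_x\bmod f$.

\emph{Step 5: conclusion.} Lift the cocycle of $\fM'/\xi$ to matrices of polynomials of degree less than $\deg f$. Lemma \ref{lem:correct} with $I=(f)$ gives an integral cocycle $U'$ over $C\langle y/r_F\rangle$. By Step 4, $U'\approx\rho_y$.

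The Sen operator $\Theta'$ of $U'$ is congruent to $\mu_0$ modulo $f$. Hence $\tr(\Theta'-\mu_0)^k\in f^k\cA_\tau$, and so
\[s_k(\rho_y)\in f^k\cA_\tau+O(M(x)^{k-1}).\]
The substitution $y\mapsto[\beta^\flat]$ sends $f$ into $t\Bdr$. We conclude by Lemma \ref{lem:frob}.
\end{proof}

\subsection{Ramification}

We show that a bound on $M(x)$ bounds the ramification of $\rho_x$. The last step of the proof is Fontaine's method \cite{Fon85}, in a form close to that of Caruso and Liu \cite{CL11}.

\begin{prop}\label{prop:ram}
There is $\delta>0$ with the following property. For every $c$ there is $u$ such that $M(x)\leq c$ implies $\rho_x(g)\equiv1\bmod p^\delta$ for all $g$ in the ramification group $G_K^u$.
\end{prop}

\begin{proof}
We take $\delta$ small in terms of $p$ and $n$. The constants in $O(\delta)$ depend only on $p$ and $n$. The letter $L'$ denotes a finite extension of $L$ which will be enlarged several times, always independently of $x$ and $\tau$.

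\emph{Step 1: an almost orthogonal basis.} Fix $\tau$, let $\cE$ be the completed fraction field of $\cA_\tau$, and consider $V=\cC^n$ with the cocycle $\rho_y$. By Lemma \ref{lem:frob} we have $M(\rho_y)\lesssim1$. So $D_m$ is defined over the principal ideal domain $\cA_\tau\otimes L_m$, for some $m$ depending only on $c$. Put $D'=D_m\otimes_{L_m}L'$ and $D'_\cE=D'\otimes_{\cA_\tau}\cE$.

By Lemma \ref{lem:size} we have $\|\Theta\|\lesssim1$, and $D'_\cE$ has a basis $e_i$ whose sup norm agrees with $\|\cdot\|$ up to constants. For any constant $\eta>0$ we can therefore arrange
\[\|(g-1)v\|\leq\eta\|v\|\qquad(g\in G_{L'},\ v\in D'_\cE).\]
We change $(e_i)$ by a unitriangular matrix so that
\[\|e_i\|\leq p^{O(\delta)}\dist(e_i,\cC e_1+\dots+\cC e_{i-1}).\]
Suppose this has been done for the indices below $i$. Those vectors are then orthogonal up to $p^{O(\delta)}$. Choose $w=e_i+\sum_{j<i}b_je_j$, with $b_j\in\cC$, realising the distance up to $p^\delta$. The norms of $e_i$ and of the $b_je_j$ are $O(\|w\|)$. For $\eta$ small, the inequality $\|gw-w\|\leq\|w\|$ thus gives
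\[|gb_j-b_j|\,\|e_j\|\leq p^{O(\delta)}\|w\|\qquad(g\in G_{L'}).\]
By (T4), after enlarging $L'$ we can replace the $b_j$ by elements of $\cE\otimes L'$ at the cost of a factor $p^{O(\delta)}$ in $\|w\|$. This completes the induction.

Rescale the $e_i$ by elements of a sufficiently ramified $L'$. Their sup norm $|\cdot|$ then agrees with $\|\cdot\|$ up to $p^{O(\delta)}$.

\emph{Step 2: a basis over the disc.} The norm $|\cdot|$ takes discrete values on $D'$. The graded ring of $L'\langle y/r_F\rangle$ is $\overline{\FF}_p[\pi_{L'}^{\pm1},y]$, a graded principal ideal domain. The graded module of $D'$ is torsion free. It is finitely generated, since $|\cdot|$ is equivalent to the sup norm of any basis of $D'$. So it is graded free, and a homogeneous basis lifts to an $|\cdot|$-orthogonal basis of $D'$.

After rescaling, the matrix $B\in\GL_n(C\langle y/r_F\rangle)$ of this basis satisfies
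\[|B|\leq1,\qquad|B^{-1}|\leq p^{O(\delta)},\qquad\rho_y(g)\,g(B)\equiv B\bmod p^2\quad(g\in G_{L'}).\]

\emph{Step 3: truncation.} Let $\ell$ be minimal with $r_F^\ell\leq p^{-\delta}$. For $i<\ell$, the coefficient of $y^i$ in a series is at most $p^\delta$ times the norm of the series. The reduction of $\rho_y$ modulo $(p,y^\ell)$ is defined over $k[y]/y^\ell$ for some finite field $k$. View it as a representation $\varrho\colon G\to\GL_{n'}(\FF_p)$.

Truncate $B$ modulo $y^\ell$, and take the direct sum over automorphisms $\tau$ representing the embeddings of $k$. After a change of basis over $W$ and a scaling by an element of $L'$, we obtain a new matrix $B\in\Mat_{n'}(\cO_C)$ with
\[|B^{-1}|\leq p^{O(\delta)},\qquad\varrho(g)\,g(B)\equiv B\bmod p\quad(g\in G_{L'}).\]
It suffices to bound the ramification of $\varrho$, independently of $n'$.

\emph{Step 4: Fontaine's property.} Write $B^{(p)}$ for the entrywise $p$-th power and put $P=B^{-1}B^{(p)}$. After scaling $B$ once more, $P$ is integral and $|P^{-1}|\leq p^{O(\delta)}$. The matrix $B^{(p)}$ satisfies the same congruence as $B$, so $P$ is invariant modulo $p^{1-O(\delta)}$. By (T4), after enlarging $L'$ we have $P\equiv P_0\bmod p^{3/4}$ for a matrix $P_0$ over $\cO_{L'}$.

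Consider the equation $Y^{(p)}=YP_0$. Around an integral solution modulo $p^{3/4}$, the map $Y\mapsto Y^{(p)}P_0^{-1}$ is a contraction of the ball of radius $p^{-1/2}$. So this ball contains exactly one solution, and it is defined over the same extension of $L'$ as the centre. Let $Y$ be the solution near $B$. Since $g(Y)\equiv\varrho(g)^{-1}Y\bmod p^{1/2}$, the field $L^\varrho=L'(Y)$ is the splitting field of $\varrho$ over $L'$.

Let $L''/L'$ be finite, and suppose that there is an $\cO_{L'}$-algebra map $\cO_{L^\varrho}\to\cO_{L''}/p^{3/4}$. The image of $Y$ gives a solution $Y'$ over $L''$ with $|Y'^{-1}|\leq p^{O(\delta)}$. The matrix $Z=Y'Y^{-1}$ satisfies $Z^{(p)}\equiv Z\bmod p^{3/4}$. Hence it is congruent modulo $p^{3/4}$ to an element of $\GL_{n'}(\ZZ_p)$. So $G_{L''}$ fixes $Y$ modulo $p^{1/2}$, and by uniqueness it fixes $Y$. Thus $L^\varrho\subset L''$.

This is the property $(P_m)$ of \cite[Proposition 1.5]{Fon85}, with $m=\frac34e(L'/\Qb)$. By that proposition the upper breaks of $L^\varrho/L'$ are at most $m+1$.
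\end{proof}

Let $\mathcal{X}$ be the Emerton--Gee stack of étale $(\varphi,\Gamma)$-modules of rank $n$. Define $R_{\mathrm{red}}$ by $\Spf R_{\mathrm{red}}=\Spf R\times_{\mathcal{X}}\mathcal{X}_{\mathrm{red}}$. The stack $\mathcal{X}_{\mathrm{red}}$ has dimension $dn(n-1)/2$, and $\Spf R\to\mathcal{X}$ is versal of relative dimension $n^2$ \cite[Theorem 1.2.1, Proposition 3.6.3]{EG23}. Hence $\dim R_{\mathrm{red}}=d_0$.

\begin{lem}\label{lem:EG}
Let $I_u\subset R$ be generated by $p$ and the entries of $\rho(g)-1$ for $g\in G_K^u$. Then $V(I_u)\subset\Spec R_{\mathrm{red}}$ as sets.
\end{lem}

\begin{proof}
It suffices to show that every local map $R/I_u\to A=k[[y]]$, with $k$ finite, factors through $R_{\mathrm{red}}$. Let $T$ be the corresponding representation. Let $\bE$ be the field of norms of the cyclotomic $\ZZ_p$-extension $K_{\mathrm{cyc}}$, with uniformiser $\varpi$ and residue field $k'$. Let $K'$ be the splitting field of $T/y^\ell$, and $\bE'$ the field of norms of $K'K_{\mathrm{cyc}}$.

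The field of norms is compatible with ramification filtrations \cite[\S3.3]{Win83}. This has two consequences, both uniform in $\ell$. First, the upper breaks of $\bE'/\bE$ are at most $\psi_{K_{\mathrm{cyc}}/K}(u)$, so the different divides a fixed power $\varpi^h$. Secondly, $\psi_{K'K_{\mathrm{cyc}}/K}(u+j)\geq j\,e(\bE'/\bE)$, so $G_K^{u+j}$ acts trivially on $\cO_{\bE'}/\varpi^j$.

Put
\[\Lambda_\ell=T/y^\ell\otimes_{\FF_p}\cO_{\bE'},\qquad\fD_\ell=\Lambda_\ell^{\Gal(\bE'/\bE)},\qquad\fD=\varprojlim\fD_\ell.\]
By the bound on the different, $\varpi^h$ kills $\Lambda_\ell/\cO_{\bE'}\fD_\ell$ and the cokernels of all transition maps. By compactness it kills the cokernel of $\fD/y^\ell\hookrightarrow\fD_\ell$. It follows that $\fD$ is free of rank $n$ over $(k\otimes k')[[y,\varpi]]$.

We have $\varpi^{2h}\Lambda_\ell\subset\cO_{\bE'}\cdot\fD/y^\ell\subset\Lambda_\ell$ for all $\ell$. Therefore $\varpi^{2ph}$ kills the cokernel of $\varphi^*\fD\to\fD$. Moreover $G_K^{u+j}$, whose image in $\Gal(K_{\mathrm{cyc}}/K)$ is open, acts trivially on $\fD/\varpi^j$.

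Thus $\fD[1/\varpi]$ is a point of $\mathcal{X}$ with values in the \emph{discrete} ring $A$, and modulo $y^\ell$ it is the module of $T/y^\ell$. Since $A$ is reduced, this point factors through $\mathcal{X}_{\mathrm{red}}$.
\end{proof}

Fix $f_1,\dots,f_{d_0}\in\mathfrak{m}_R$ which map to a system of parameters of $R_{\mathrm{red}}$. The \textbf{slice} through a point $x_0$ is the closed subspace $Y\subset X$ defined by the equations $f_i=f_i(x_0)$.

\begin{cor}\label{cor:slice}
For every slice $Y$ and every $c$ there is $r_0<1$ such that all points of $Y$ with $M(x)\leq c$ satisfy $|x|\leq r_0$.
\end{cor}

\begin{proof}
Take $u$ from Proposition \ref{prop:ram}. By Lemma \ref{lem:EG} the ideal $(I_u,f_1,\dots,f_{d_0})$ contains some $\mathfrak{m}_R^j$. Hence $|x|^j\leq\max_i(p^{-\delta},|f_i(x_0)|)<1$.
\end{proof}

\subsection{Connected families}

The elements $h_k$ are not analytic functions of $x$. The next lemma provides a substitute. Put $\xi_0=p-[p^\flat]$.

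\begin{lem}\label{lem:coord}
Let $r<1$ lie in $p^{\QQ}$. For some $e\geq0$ there are polynomials $Q_{k,j,\sigma}$ over $\overline{\QQ}_p$ in the $x_i^{1/p^e}$, for $0\leq j\leq k\leq n$, with the following property. If $|x|\leq r$ and $\tilde x=[x^\flat]$ is a Teichmüller lift, then
\[h_{k,\sigma}\equiv\sum_{j=0}^kb_j\xi_0^j\bmod t^{k+1}\]
with $|\theta(b_j)-Q_{k,j,\sigma}|\leq1$ and $|b_j|\lesssim\max(1,|Q_{k,j,\sigma}|)$. The constant is independent of $r$.
\end{lem}

\begin{proof}
Let $\mathcal{P}$ be the perfectoid algebra of the polydisc of radius $r$ over $C$. The series $s_{k,\sigma}([x^\flat])$ converges in $W(\mathcal{P}^{\flat\circ})[1/p]/\xi_0^{k+1}$. We expand it successively in powers of $\xi_0$. For this it suffices to lift any $Q\in\mathcal{P}$ to an element $b$ with $|b(x)|\lesssim\max(1,|Q(x)|)$ at all points.

By the approximation lemma \cite[Corollary 6.7]{Sch12} there is $g\in\mathcal{P}^\flat$ with $|Q-g^\sharp|\leq p^{-1/2}\max(1,|Q|)$ pointwise. After finitely many iterations we have $Q=\sum g_i^\sharp+Q'$, with $Q'\in\mathcal{P}^\circ$ and $|g_i|\leq\max(1,|Q|)$ pointwise. Take for $b$ the sum of the $[g_i]$ and an integral lift of $Q'$. The bound holds because $|[c]\bmod t^{k+1}|\lesssim|c|$ for $c\in C^\flat$.

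Finally, approximate each $\theta(b_j)\in\mathcal{P}$ to within $1$ by a polynomial.
\end{proof}

By induction on $j\leq k$, the two quantities
\begin{equation}\label{eq:compare}
\max(1,|h_{k,\sigma}\bmod t^{j+1}|)\quad\text{and}\quad\max(1,|Q_{k,0,\sigma}|,\dots,|Q_{k,j,\sigma}|)
\end{equation}
agree up to constants independent of $r$. We consider the following condition on a point:
\begin{equation}\tag{$*_c$}
|h_{k,\sigma}\bmod t^k|\leq c\,M(x)^{k-1}\quad\text{for all $k\leq n$ and all $\sigma\in\Sigma_K$.}
\end{equation}
By Lemma \ref{lem:frob} it is independent of the lift, up to a change of $c$.

\begin{prop}\label{prop:confine}
Let $\cU$ be a connected affinoid with a map to $X$. Suppose that all its points satisfy $(*_c)$, and that one point $x_0$ has $M(x_0)\leq c$. Then $M(x)\lesssim1$ on $\cU$, with a constant that depends on $c$ but not on $\cU$.
\end{prop}

\begin{proof}
The map
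\[\bB\to\bB\times\Bdr/t^k,\qquad h\mapsto((\varphi-p^k)h,\ h\bmod t^k)\]
is surjective with kernel $\QQ_pt^k$. For $\bB^+_{\mathrm{cris}}$ this is \cite[Théorème 5.3.7]{Fon94}, and it carries over because $\varphi(\bB)\subset\bB^+_{\mathrm{cris}}\subset\bB$. By the open mapping theorem, Lemma \ref{lem:frob} and $(*_c)$, every point has elements $a_k\in K$ with
\[h_k=a_kt^k+O(M(x)^{k-1}).\]

Let $M_\cU<\infty$ be the supremum of $M(x)$ on $\cU$. Apply Lemma \ref{lem:coord} to a polydisc containing the image of $\cU$. Replace $\cU$ by a geometric connected component of the finite flat cover obtained by adjoining the $x_i^{1/p^e}$. This component surjects onto $\cU$. Fix $\sigma$. By Lemma \ref{lem:coord} and \eqref{eq:compare},
\[Q_{k,k,\sigma}=\sigma(a_k)\,\theta(t/\xi_0)^k+O(M_\cU^{k-1}).\]
Since $K$ is locally compact, the values of this analytic function lie in finitely many disjoint closed discs of a common radius $O(M_\cU^{k-1})$. By connectedness they lie in a single disc.

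The value at $x_0$ is $O(1)$. Hence $a_k$ and $h_k$ are $O(M_\cU^{k-1})$ everywhere. So either $M_\cU=1$, or $M_\cU^k\lesssim M_\cU^{k-1}$ for some $k$.
\end{proof}

\section{Partially de Rham deformation spaces}

\subsection{A finiteness criterion}

Let $\DD$ be the closed unit disc with coordinate $z$. For a closed subspace $Z\subset X$ we write $Z_r=Z\cap\{|x|\leq r\}$, where $r\in p^\QQ$ and $r<1$. We write $Z_r^{(e)}$ for the cover obtained by adjoining the $x_i^{1/p^e}$.

\begin{lem}\label{lem:finite}
Fix a slice $Y$ and a constant $c$. For $r$ close enough to $1$, and for any $e$, the following holds. Let $\cU\subset Y_r^{(e)}\times\DD$ be a reduced irreducible closed subspace of positive dimension. If all its points satisfy $(*_c)$ and one of them has $M(x)\leq c$, then $\cU\to\DD$ is finite, flat and surjective.
\end{lem}

\begin{proof}
By Proposition \ref{prop:confine} and Corollary \ref{cor:slice} we have $|x|\leq r_0$ on $\cU$, where $r_0<1$ depends only on $Y$ and $c$. If $r>r_0$, the affinoid $\cU$ is relatively compact in itself over $\DD$. It is therefore finite over $\DD$. Being irreducible of positive dimension, it dominates $\DD$. Being also reduced, it is flat over $\DD$.
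\end{proof}

By Proposition \ref{prop:vanish}, the inequalities in $(*_c)$ for $\sigma\in J$ hold on all of $X_\mu^J$ with a single constant. Below we only have to check them for $\sigma\in J'$.

\subsection{Sen weights}

\begin{proof}[Proof of Theorem \ref{thm:two}(i)]
Choose a $\overline{\QQ}_p$-point $x_0$ of the given component. Let $Z$ be the intersection of the component with the slice through $x_0$. By \eqref{eq:dim}, all components of $Z$ have dimension at least $d'n(n+1)/2$.

Let $w_{k,\sigma}$ be the power sums which we want to attain. For given $r$, take $e$ and the $Q_{k,j,\sigma}$ from Lemma \ref{lem:coord}. Fix a choice of $x_0^\flat$. In $Z_r^{(e)}\times\DD$ consider the equations
\[s_{k,\sigma}(x)=(1-z)w_{k,\sigma}+z\,s_{k,\sigma}(x_0),\qquad Q_{k,j,\sigma}(x)=Q_{k,j,\sigma}(x_0),\]
for $\sigma\in J'$, $1\leq k\leq n$ and $1\leq j<k$. There are $d'n(n+1)/2$ of them. So an irreducible component $\cU$ of their zero set through $(x_0,1)$ has positive dimension.

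By \eqref{eq:compare}, the values $Q_{k,j,\sigma}(x_0)$ are bounded independently of $r$. Also $|Q_{k,0,\sigma}-s_{k,\sigma}|\leq1$. Using \eqref{eq:compare} again, $h_{k,\sigma}\bmod t^k$ is bounded on $\cU$ for $\sigma\in J'$, independently of $r$.

For $r$ close to $1$, Lemma \ref{lem:finite} thus gives a point of $\cU$ with $z=0$. So the fibre of $\omega$ in question is non-empty. It is defined over a finite extension of $\QQ_p$, and hence has a $\overline{\QQ}_p$-point.
\end{proof}

\subsection{De Rham points}

\begin{proof}[Proof of Theorem \ref{thm:two}(ii)]
Let $Z$ be the reduced intersection of the given component with the slice through one of its $\overline{\QQ}_p$-points. By \eqref{eq:dim}, all components of $Z$ have dimension at least $d'n(n-1)/2\geq1$. Fix $a$ larger than all differences of weights. Let $Z^{\mathrm{dR}}\subset Z$ be the intersection of the de Rham loci at the $\sigma\in J'$.

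The potentially semistable deformation ring of weight $\mu$ and a fixed inertial type is a versal ring of a $p$-adic formal substack of $\mathcal{X}$ of finite type \cite[\S4.8]{EG23}. Its special fibre is therefore supported on $\Spec R_{\mathrm{red}}$, and its generic fibre meets a slice in a finite set. So it suffices to show that $Z^{\mathrm{dR}}$ is infinite.

Suppose that it is finite, of length $\ell$. Choose distinct points $x^{(0)},\dots,x^{(\ell)}$ of $Z$ over one field $F$. We will deform the de Rham condition so that all these points satisfy it.

Fix $\sigma\in J'$ and a generator $\gamma$ of $\Gamma$. For each $i$, lift a Hodge--Tate basis of $\rho_{x^{(i)}}\otimes_LC$ to an $H$-invariant basis $(e_j)$ of $\rho_{x^{(i)}}\otimes_L\Bdr/t^a$. Consider the automorphism sending $\gamma(e_j)$ to $\chi(\gamma)^{\mu_{\sigma,j}}e_j$. It has the form $1+t\varepsilon_i$, where $\varepsilon_i$ is an $H$-invariant endomorphism modulo $t^{a-1}$.

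Let $r$ be so large that $Z_r$ contains all $x^{(i)}$, and let $\cA^+$ be the ring of power-bounded functions on $Z_r$. The evaluation map $\cA^+\to\cO_F^{\ell+1}$ has cokernel killed by a power of $p$ independent of $r$. Let $I$ be its kernel. By (T2) and dévissage, $p^a$ kills
\[H^1\bigl(H,\End\rho\otimes I\hot_{\cO_F}S/\xi^{a-1}\bigr).\]
Hence there is an $H$-invariant element
\[\varepsilon\in p^{-b_0}\Mat_n(\cA^+\hot_{\cO_F}S/\xi^{a-1})\]
with value $\varepsilon_i$ at $x^{(i)}$ for all $i$, where $b_0$ is independent of $r$.

There is a unique cocycle $c_z$ of $\Gamma$, with values in the $H$-invariant automorphisms, such that $c_z(\gamma)=1+zt\varepsilon$. Indeed, the conjugates of this element generate a bounded unipotent group, so the cocycle on $\gamma^{\ZZ}$ extends continuously. For the same reason $c_z(g)-1$ is $p^{-b}t$ times an integral matrix, with $b$ independent of $r$ and $g$.

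The cocycle $U_g=c_z(g)\rho(g)$ defines a family of $\Bdr/t^a$-representations over $Z_r\times\DD$. It agrees with the original family modulo $t$, and also at $z=0$.

Do this for every $\sigma\in J'$, and let $\tilde Z\subset Z_r\times\DD$ be the intersection of the resulting de Rham loci. It is locally defined by $d'n(n-1)/2$ equations, so all its components have positive dimension. Its fibre at $z=0$ is a closed subspace of $Z^{\mathrm{dR}}$, and it contains the points $(x^{(i)},1)$. By Proposition \ref{prop:vanish}, all its points satisfy $(*_c)$ with $c$ independent of $r$.

Take the reduced union of the components of $\tilde Z$ through the $(x^{(i)},1)$. For $r$ close to $1$ it is finite and flat over $\DD$ by Lemma \ref{lem:finite}. Its degree is at least $\ell+1$. Its fibre at $z=0$ is then a subspace of $Z^{\mathrm{dR}}$ of length at least $\ell+1$, which is a contradiction.
\end{proof}

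\section{Moduli of $J$-analytic $(\varphi,\Gamma)$-modules}

From now on, points have coefficients in finite extensions of $\QQ_p$.

\subsection{Irreducible modules}

The following dimension count is parallel to the one in \cite{Mik26}, with \eqref{eq:euler} in place of the usual Euler--Poincaré formula.

\begin{lem}\label{lem:irred}
Let $\cU\to\fX_n^J$ be a smooth affinoid chart. Every non-empty open subset of $\cU$ contains an irreducible module. In particular, $\mathfrak{U}$ is Zariski dense.
\end{lem}

\begin{proof}
We may assume that the chart has constant relative dimension $b$. All components of $\cU$ then have dimension at least $b+d'n^2$.

Irreducible modules are twists of Galois representations, so they are covered by countably many affinoid families. Cohomology in families is given by perfect complexes. Hence iterated extensions, and their isomorphisms with fibres over $\cU$, are also covered by countably many affinoids. We obtain countably many affinoids $\mathcal{S}\to\cU$ over which the family is filtered. Every reducible point of $\cU$ is the image of a point at which this filtration has at least two graded pieces $D_i$, all irreducible.

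Let $\mathfrak{p}\subset\End D$ be the stabiliser of the filtration, $\mathfrak{n}$ its nilradical and $\mathfrak{l}=\bigoplus\End D_i$. After stratifying, we may assume that $\mathcal{S}$ is smooth, that $\mathcal{S}\to\cU$ has constant rank, and that the sheaves $H^2_J(\Hom(D_j,D_i))$ are locally free. We bound the rank at a point where all $D_i$ are irreducible.

There $h^2(\mathfrak{l})=0$ by Lemma \ref{lem:unobs}. A non-zero map $D_i\to t_J^{-1}D_j(1)$ becomes an isomorphism after inverting $t$, so $h^2(\Hom(D_j,D_i))\leq1$. Hence $h^2(\mathfrak{n})\leq\rk\mathfrak{n}$.

Put $\epsilon=1$ if $h^2(\mathfrak{n})\neq0$, and $\epsilon=0$ otherwise. If $\epsilon=1$, one such map exists, and by local freeness it deforms along every tangent vector of $\mathcal{S}$. Taking determinants, we see that the unramified twist of $D_i$ alone is not in the image of $T\mathcal{S}\to H^1_J(\mathfrak{l})$.

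The kernel of $T\cU\to H^1_J(\End D)$ has dimension $b-h^0(\End D)\leq b-h^0(\mathfrak{p})$. The long exact sequence for $0\to\mathfrak{n}\to\mathfrak{p}\to\mathfrak{l}\to0$ and \eqref{eq:euler} now bound the rank by
\[b+h^1(\mathfrak{l})-h^0(\mathfrak{l})-\epsilon+h^1(\mathfrak{n})-h^0(\mathfrak{n})=b+d'\rk\mathfrak{p}+h^2(\mathfrak{n})-\epsilon<b+d'n^2.\]
Apply Baire's theorem to the smooth points of $\cU_{\mathrm{red}}$ over a fixed finite extension of $E$. It shows that the images of these maps cannot cover a non-empty open subset.
\end{proof}

\subsection{Components}

Let $\sim$ be the equivalence relation on unobstructed modules generated as follows: two unobstructed fibres of a $J$-analytic family over an irreducible rigid space are equivalent. A non-empty Zariski open subset of an irreducible space is connected. So equivalent modules lie in the same connected component of $\mathfrak{U}$.

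If $D_1,\dots,D_s$ are unobstructed, then so is $\bigoplus D_i(a_i)$ for very general unramified characters $a_i$. Indeed, comparing determinants of subquotients shows that only countably many values of each $a_i/a_j$ are excluded. Consequently $D_i\sim D_i'$ implies $\bigoplus D_i(a_i)\sim\bigoplus D_i'(a_i)$ for very general $a_i$.

We also need the case of rank one. The $J$-analytic characters of $K^\times$ form a smooth group, and its connected components are the fibres of restriction to $\mu(K)$. To see this, embed $\cO_K^\times/\mu(K)$ in a fractional ideal by the logarithm. A $J$-analytic character of this group is a product of restrictions of $\sigma$-analytic characters of the ideal, for $\sigma\in J'$. For each $\sigma$ these are parametrised by a form of the open disc \cite{ST01}. Every component contains a character of finite order. It also contains a power of any given $\sigma\in J'$, since $\sigma$ generates the dual of $\mu(K)$.

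\begin{prop}\label{prop:nilp}
Every nilpotent module can be joined to a module $\bigoplus_i\Ind_{K_i}^K\cR(\delta_i)$ by a chain of irreducible families of nilpotent modules. Here the $K_i/K$ are finite and the $\delta_i$ are characters of $K_i^\times$.
\end{prop}

\begin{proof}
We use induction on $n$, for all pairs $(K,J)$ at once. Nilpotent families are preserved by direct sums and by induction from a finite extension. An extension is joined to the split one by scaling its class. So the claim follows if $D$ is reducible or induced from a proper extension.

Let $D$ be irreducible of rank $n\geq2$. Modify it to weights $\mu_\sigma$ at all embeddings and twist it into a Galois representation. This is a point of the fibre in Theorem \ref{thm:two}(ii). Let $Z$ be a reduced irreducible component through it. Undoing the twist and taking weight zero modifications gives a family of nilpotent modules over $Z$ which contains $D$.

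By Theorem \ref{thm:two}(ii), this family has de Rham fibres of infinitely many inertial types. These types all have the same determinant, since the determinant has weight zero and $Z$ is connected.

On the other hand, only finitely many inertial types of rank $n$ with given determinant come from primitive (irreducible and not induced) representations of the Weil group. Indeed, by Jordan's theorem the projective image of such a representation has bounded order, and $K$ has finitely many extensions of bounded degree.

So some de Rham fibre has a Weil--Deligne representation which is reducible or induced. De Rham modules of weight zero are equivalent to Weil--Deligne representations \cite{Ber08}. Hence this fibre is itself reducible or induced.
\end{proof}

\begin{prop}\label{prop:link}
Every irreducible $J$-analytic module is equivalent to a sum of modules of rank one. Two unobstructed sums of $n$ modules of rank one are equivalent if their determinants agree on $\mu(K)$.
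\end{prop}

\begin{proof}
We prove the first assertion by induction on $n$. Let $D$ be irreducible of rank $n\geq2$. After a modification at $J$ and a twist, it defines a point of some $X^J_\mu$. By Theorem \ref{thm:two}(i), a component through this point contains a point with Sen weights zero at $J'$. Undoing the twist and the modification over this component shows that $D$ is equivalent to a nilpotent module. By Proposition \ref{prop:nilp} and Lemma \ref{lem:unobs},
\[D\sim\bigoplus_i\Ind_{K_i}^K\cR(\delta_i).\]

Move each $\delta_i$ within its component to a power of an embedding above $J'$. The sum becomes de Rham, with Weil--Deligne representation $\mathbf{r}=\bigoplus\Ind_{K_i}^K1$. This representation is semisimple and reducible, and $\Hom(\mathbf{r},\mathbf{r}(1))=0$. The vanishing shows that every $J$-analytic de Rham module with representation $\mathbf{r}$ is unobstructed.

Now move the Hodge filtrations at $J'$ in their flag varieties until they are compatible with a decomposition of $\mathbf{r}$ into irreducibles. We reach a direct sum of irreducible modules of smaller rank, and the induction hypothesis applies.

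For the second assertion, note that the class of an unobstructed sum $\bigoplus\cR(\delta_i)$ depends only on the restrictions $\delta_i|_{\mu(K)}$. So we may take the $\delta_i$ to be very general unramified twists of characters of finite order. Let $\sigma\in J'$ and $i\neq j$. The modifications of $\cR(\delta_i)\oplus\cR(\delta_j)$ with $\sigma$-weights $\{0,1\}$ form a family over $\mathbb{P}^1$. It contains both $\cR(\delta_i\sigma)\oplus\cR(\delta_j)$ and $\cR(\delta_i)\oplus\cR(\delta_j\sigma)$. Since $\sigma$ generates the dual of $\mu(K)$, the class depends only on $\prod\delta_i|_{\mu(K)}$.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem \ref{thm:one}(i) and (ii)]
The character $\det(D)|_{\mu(K)}$ is locally constant, and it takes all values on $\mathfrak{U}$. By Lemma \ref{lem:irred}, every connected component of $\mathfrak{U}$ contains an irreducible module. By Proposition \ref{prop:link}, $\mathfrak{U}$ therefore has exactly one component for each character. This holds over every finite extension of $E$. As $\mathfrak{U}$ is smooth and Zariski dense, both assertions follow.
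\end{proof}

Part (iii) now follows from the infinite fern of Gouvêa and Mazur, in the local form of \cite{Che13,Nak14}. We give the $J$-analytic version.

\begin{proof}[Proof of Theorem \ref{thm:one}(iii)]
Let $q$ be the cardinality of the residue field of $K$. Call a $J$-analytic crystalline module generic if no ratio of two of its linearised Frobenius eigenvalues lies in $\{1,q^{\pm1}\}$. Generic modules are unobstructed. Every component of $\mathfrak{U}$ contains one, for instance a sum of characters.

Let $\cU\to\mathfrak{U}$ be a connected smooth affinoid chart containing a generic point, and let $Z$ be the Zariski closure of the generic points in $\cU$. By (ii) it suffices to show that $Z=\cU$. Choose a generic point $D$ at which $Z$ is smooth. We compare tangent spaces.

Each ordering $w$ of the Frobenius eigenvalues gives a triangulation of $D$, with parameters $\delta_1,\dots,\delta_n$. By genericity, $H^0_J$ and $H^2_J$ of $\cR(\delta_i/\delta_j)$ vanish for $i\neq j$. Near these parameters, the $J$-analytic triangulated modules are therefore parametrised by a tower $\mathcal{S}_w$ of vector bundles $H^1_J$ over an open subset of the $n$-th power of the character group.

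Consider the generic crystalline parameters whose weights at each $\sigma\in J'$ decrease strictly with $i$. They are Zariski dense in arbitrarily small neighbourhoods of $(\delta_i)$. At such parameters every extension is de Rham at $J'$, and hence crystalline by genericity. So the germ of $\mathcal{S}_w\times_{\mathfrak{U}}\cU$ at $D$ maps into $Z$. Thus $T_DZ$ contains the preimage in $T_D\cU$ of the space $T_w\subset H^1_J(\End D)$ of deformations preserving the triangulation.

It remains to show that the $T_w$ span $H^1_J(\End D)$. Let $\mathfrak{q}_\sigma\subset\End D_{\mathrm{dR},\sigma}$ be the stabiliser of the Hodge filtration, and $\mathfrak{b}_w$ the Borel algebra defined by $w$. For $k\gg0$ we have a map
\[H^1(\End D)\to H^1(\End D/t^k)=\bigoplus_{\sigma\in\Sigma_K}\mathfrak{q}_\sigma\cdot\log\chi,\]
and $H^1_J(\End D)$ is the preimage of the sum over $J'$. The kernel consists of the de Rham deformations. By genericity these are crystalline and lie in every $T_w$.

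Let $\End_wD$ be the stabiliser of the triangulation. Genericity gives $H^2(t^k\End_wD)=0$. Hence $T_w$ maps onto $\bigoplus_{\sigma\in J'}(\mathfrak{b}_w\cap\mathfrak{q}_\sigma)$. By \cite[Lemma 2.1]{HMS22}, every Borel subalgebra is spanned by its intersections with the $\mathfrak{b}_w$. Since $\mathfrak{q}_\sigma$ is the sum of its Borel subalgebras, the same holds for $\mathfrak{q}_\sigma$. Therefore $T_DZ=T_D\cU$, and $Z=\cU$.
\end{proof}

\subsection{Lubin--Tate $(\varphi,\Gamma)$-modules}

Take $J=\Sigma_K\setminus\{\sigma_0\}$. By \cite{Ber16,Poy} the points of $\fX^J_n$ are the $K$-analytic Lubin--Tate $(\varphi,\Gamma)$-modules, and the étale ones are the $K$-analytic Galois representations. Theorem \ref{thm:one} then gives the following.

\begin{cor}
Every $K$-analytic $(\varphi,\Gamma)$-module of rank $n$ lies on the same irreducible component of $\fX_n^J$ as $\det(D)\oplus\cR^{n-1}$. A section of a vector bundle on $\fX^J_n$ which vanishes at all crystalline modules vanishes at every $K$-analytic module.
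\end{cor}

\end{document}
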